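# The Worst-Case Gap of Projected Inventory Level Policies for Lost Sales Inventory Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the projected inventory level (PIL) policy of van Jaarsveld and Arts in the periodic review lost sales system with i.i.d. demand, lead time $\tau\ge1$, holding cost $h$ and penalty $p$. Let $\theta=(h+p)/(h(\tau+1))$. We prove that the largest relative optimality gap of the best PIL policy, over all demand distributions with finite mean, has order $\theta\ln(1+1/\theta)$. The upper bound holds for all parameters, and the lower bound matches it within an absolute constant whenever $p\ge h$. Asymptotic optimality is therefore uniform over demand distributions for long lead times, at the exact rate $\ln\tau/\tau$, but not for large penalties. We also prove that the best PIL policy never costs more than $5/3$ times the optimum. Finally, its dominance over constant order policies, known for exponential demand, fails for general demand at every $\tau$, $h$ and $p$.

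## 1. Introduction

When unmet demand is lost and replenishment takes time, the optimal order depends on every order in transit. It can be computed only for short lead times, so simple policies with guarantees are valuable. Base-stock policies become optimal as the penalty grows (Huh et al. 2009), and constant order policies become optimal as the lead time grows (Goldberg et al. 2016).

Van Jaarsveld and Arts (2024) proposed one policy for both regimes. Their PIL policy keeps the expected inventory at the arrival of each order equal to a fixed level. Under a tail condition on demand, they prove asymptotic optimality as $p\to\infty$. For exponential demand, they prove that the best PIL policy dominates the best constant order policy, and deduce asymptotic optimality as $\tau\to\infty$. Their experiments suggest dominance for other distributions as well.

This leaves two questions. Does dominance hold in general? And how much can the policy lose at given $\tau$, $h$ and $p$ when demand is arbitrary? A limit theorem for a fixed distribution does not answer the second question, because the speed of convergence depends on the distribution.

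Let $C^{\mathrm P}$ be the best PIL cost-rate and $C^*$ the optimal cost-rate. Define
$$\Gamma=\sup_D\frac{C^{\mathrm P}}{C^*}-1,\qquad \theta=\frac{h+p}{h(\tau+1)},$$
where the supremum is over non-constant demand distributions on $[0,\infty)$ with finite mean. Our main result, Theorem 6, gives an absolute constant $c>0$ such that for all $\tau\ge1$ and $p\ge h$,
$$c\,\theta\ln(1+1/\theta)\le\Gamma\le\min\{1200\,\theta\ln(1+1/\theta),\ 2/3\}.\tag{1}$$

The upper bounds rest on an extremal property: among all policies whose projected inventory never exceeds $U$, the PIL policy with level $U$ sells the most. It then suffices to find a cheap policy whose projected inventory is bounded in every state.

The contributions are as follows.

1. We prove asymptotic optimality as $\tau\to\infty$, uniformly over all demand distributions with finite mean. The penalty may grow too, provided $p/(h\tau)\to0$.
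2. We show that the rate is sharp. For any fixed $h$ and $p$, the worst-case gap has order $\ln\tau/\tau$.
3. For every $\tau\ge1$, $h$ and $p$, we give a three-point demand distribution for which a constant order policy beats every PIL policy.
4. We prove $C^{\mathrm P}\le\frac53C^*$ for every instance. The factor tends to $e/(e-1)$ as $p/h\to\infty$.
5. We show that asymptotic optimality as $p\to\infty$ is not uniform over demand distributions at any positive lead time.

We determine the order of $\Gamma$, not its value. The constants in (1) are not optimized.

## 2. Brief Literature Review

The model goes back to Karlin and Scarf (1958), and Zipkin (2008) describes its submodular structure. Xin and Goldberg (2016) show that, for a fixed distribution, the gap of the best constant order policy decays exponentially in $\tau$. Our Lemma 3 is a version of their convexity bound.

For PIL policies, Moradi et al. (2025) use ladder processes to bound the excess cost over the best constant order policy by a constant. Their distribution is fixed and has finite variance, and they obtain optimality in the iterated limit $\tau\to\infty$, $p\to\infty$. Yuan et al. (2026) report an exponential guarantee for long lead times. We know that preprint only through its description in Tong and Xu (2026). By our Theorem 3, no exponential rate for the relative gap can hold uniformly over distributions.

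Constant factors are known for other policies. Levi et al. (2008) obtain $2$ for dual balancing, and Xin (2026) obtains $7/3$ for capped base-stock policies. Hu (2026a) obtains $\sqrt2$ for base-stock policies under continuous review and Poisson demand.

For dual sourcing, Hu (2026b) obtains $e/(e-1)$ for the better of two policy families. Like our Section 5.1, his proof combines a comparison at a different shortage price with a bound that inflates only inventory costs. One of his examples, like ours, has demand that is usually constant, sometimes zero and occasionally high. Our Lemma 6 is analogous to a classical bound for $(s,S)$ systems, in which the one-period cost at the optimal order-up-to level is at most the optimal cost-rate (Zheng and Federgruen 1991).

## 3. Model

Demands $D_0,D_1,\dots$ are i.i.d. and non-negative, with mean $\mu<\infty$. Let $h,p>0$, $\tau\ge1$ and $n=\tau+1$. The order $q_t\ge0$ that arrives in period $t$ is placed in period $t-\tau$, so it is a function of $D_0,\dots,D_{t-n}$. Inventory and lost sales satisfy
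$$I_t=J_{t-1}+q_t,\qquad J_t=(I_t-D_t)^+,\qquad L_t=(D_t-I_t)^+,\tag{2}$$
with $J_{-1}=0$ and $q_t=0$ for $t<\tau$. The cost-rate $C$ of a policy is the limit superior of the time averages of $\mathbb E[hJ_t+pL_t]$, and $C^*$ is its infimum over policies.

We write $D[a,b]=\sum_{t=a}^bD_t$, and similarly for other sequences. The symbol $\mathbb E_t$ denotes expectation given $D_0,\dots,D_t$. When $\mathbb EY_t$ is bounded, $\langle Y_t\rangle$ denotes the limit of its time averages. For a given policy, these limits are taken along one sequence of horizons on which the cost attains its limit superior and all averages in use converge. They are unchanged by a shift in time.

The *projected inventory* is $u_t=\mathbb E_{t-n}I_t$. The PIL policy $\mathrm P^U$, with $U\ge0$, orders $q_t=(U-\mathbb E_{t-n}J_{t-1})^+$. We put $C^{\mathrm P}=\inf_UC(\mathrm P^U)$. The constant order policy $\mathrm C^r$ always orders $r$.

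**Lemma 1** (van Jaarsveld and Arts 2024, Lemma 1). *Under $\mathrm P^U$, $u_t=U$ for all $t\ge\tau$.*

For comparisons we also allow *signed policies*. Their orders are integrable and may be negative, and (2) still applies. Their optimal cost-rate $C^\circ$ is at most $C^*$. Let $Z_t=D[0,t]-L[0,t]$ be cumulative sales. Since $I_t=q[0,t]-Z_{t-1}$, every signed policy satisfies
$$q[0,t]=u_t+\mathbb E_{t-n}Z_{t-1}.\tag{3}$$
The next two lemmas are proved in the appendix.

**Lemma 2.** *The long run sales rate $w(U)$ of $\mathrm P^U$ exists and equals its long run order rate. Hence*
$$C(\mathrm P^U)=h(U-\mu)+(h+p)(\mu-w(U)).\tag{4}$$
*Every signed policy satisfies $w(U)\ge\limsup_N N^{-1}\sum_{t\le N}\mathbb E[q_t-(u_t-U)^+]$.*

For $r\ge0$, let $X_t=r-D_t$. Let $S_k$ be a random walk with this increment distribution and $S_0=0$, and put $M_k=\max_{0\le i\le k}S_i$.

**Lemma 3.** *There is an $r\in[0,\mu]$ with $C^\circ\ge h\,\mathbb EM_n+p(\mu-r)$.*

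Two of our comparison policies have the form $q_{t+n}=r-\kappa_t$. The correction $\kappa_t\ge0$ depends on $D_0,\dots,D_t$, and $\kappa_t=0$ for $t<0$. Iterating (2) gives
$$I_{t+n}\le r+\max_{0\le j\le t+n}\big(X[j,t+\tau]-\kappa[j-n,t]\big).\tag{5}$$
If $U=r+\mathbb EM_\tau+b$ with $b\ge0$, and $\langle\kappa_t+(u_t-U)^+\rangle\le d$, then Lemma 2 yields
$$C^{\mathrm P}\le h(\mathbb EM_\tau+b)+p(\mu-r)+(h+p)d.\tag{6}$$

## 4. Long lead time asymptotics

Under constant orders, the projected inventory exceeds $r+\mathbb EM_\tau$ only because stock on hand may survive a full lead time. We cancel this excess by ordering slightly less when stock is high. Stock that is likely to survive is cancelled in full, and other stock only in part. Survival over many typical holding times has a small probability with an exponential term, and this term produces the logarithm in (1).

### 4.1. A uniform bound

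The next lemma, proved in the appendix, bounds the survival probability.

**Lemma 4.** *Consider a random walk $S$ whose increments have a finite non-positive mean. For $x>0$, let $R_x=\min\{k\ge1:x+S_k\le0\}$ and $\rho(x)=\mathbb E\min(R_x,n)$. Let $N$ be the first index at which $S_0,\dots,S_\tau$ attains its maximum. Then*
$$\mathbb P(R_x\ge n)\le\exp\Big(1-\frac{n}{4e\rho(x)}\Big)+\frac{16\rho(x)\,\mathbb EN}{n^2}.$$

**Theorem 1.** *If $\theta\le1$, then for every demand distribution,*
$$C^{\mathrm P}\le\big(1+600\,\theta\ln(e/\theta)\big)C^*.$$

*Proof.* Take $r$ from Lemma 3, and let $\rho$ refer to the walk with increments $X_t$. Put $z=\mathbb EM_n$, $A=24\ln(e/\theta)$, and
$$\Delta(x)=\frac A{n^2}\int_0^x\rho(y)\,dy,\qquad g(x)=\mathbb E\max_{0\le i\le\tau}\big\{S_i-(i+1)\Delta(x)+x\mathbf 1_{i=\tau}\big\}.$$

*Step 1: the policy.* Divide time into blocks of $n$ periods. Let $x_t$ be the largest sum of $X$ over a possibly empty interval in the current block that ends by period $t$. Put $\delta_t=\Delta(x_t)$, which is non-decreasing within a block. Set
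$$\kappa_t=\delta_t+n(\delta_t-\delta_{t-1}),$$
reading $\delta_{t-1}$ as $0$ in the first period of a block. In the last period of a block, add to $\kappa_t$ the largest sum of $X$ over a possibly empty suffix of the block.

The corrections in the current block, up to $t$, total at least $n\delta_t$. If $t-i$ lies in the current block, then $\kappa[t-i,t]\ge(i+1)\delta_{t-i}+n(\delta_t-\delta_{t-i})$. It follows that
$$\kappa[t-i,t]\ge(i+1)\delta_t\qquad(0\le i\le\tau).$$
For $j\le t$, the suffix corrections cover the part of $X[j,t]$ that lies in earlier blocks. Hence $X[j,t]-\kappa[j-n,t]\le x_t-n\delta_t$. Substituting these two bounds in (5) gives $u_{t+n}\le r+g(x_t)$.

*Step 2: the projected inventory.* Let $N_x$ be the first maximizing index in the definition of $g(x)$. The maximum is Lipschitz in $x$, and for almost every $x$ all its active terms have the same derivative. Thus, almost everywhere,
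$$g'(x)=\mathbb P(N_x=\tau)-\Delta'(x)\,\mathbb E[N_x+1].$$
If $\rho(x)\ge n/A$, then $n\Delta'(x)\ge1$ and so $g'(x)\le0$.

Otherwise, apply Lemma 4 to the walk with increments $X_t-\Delta(x)$. By time reversal, its probability of $R_x\ge n$ equals $\mathbb P(N_x=\tau)$. Its $\rho$ is at most $\rho(x)$, and its $N$ is at most $N_x$. Since $A\ge16$ and $\rho\ge1$,
$$g'(x)\le e^{1-A/(4e)}-\frac A{n^2}\le\frac{\theta^2}e-\frac A{n^2}.$$
For such $x$, the original walk has $\mathbb P(R_x\ge n)\le\rho(x)/n<1/2$. Markov's inequality and time reversal then give
$$x\le2\,\mathbb E\max_{k\le\tau}(-S_k)=2\big(\mathbb EM_\tau+\tau(\mu-r)\big).$$

If $p<h$, then $n\le2/\theta$, so $g'\le0$ almost everywhere. In this case put $b=0$. If $p\ge h$, put $b=2\theta^2(z+n(\mu-r))/e$, and note that $hn/p\le2/\theta$. In both cases $g\le\mathbb EM_\tau+b$ and $hb\le2\theta C^\circ$.

*Step 3: the corrections.* Let $x^*$ be the final value of $x_t$ in a block. The corrections in a block have expected sum at most $2n\,\mathbb E\Delta(x^*)+z$.

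Let $Y_1,Y_2,\dots$ be the walk reflected at zero, started from zero at the beginning of the block. Then $x^*=\max_{s\le n}Y_s$, and $Y_s$ is distributed as $M_s$. After first exceeding $y$, this walk stays above $y/2$ for at least an independent copy of $R_{y/2}$ periods. Therefore
$$\mathbb P(x^*>y)\,\rho(y/2)\le\sum_{s\le2n}\mathbb P(Y_s>y/2).$$
The strong Markov property gives $\rho(y)\le2\rho(y/2)$. Also, $\mathbb EM_s\le z$ for $s\le n$ and $\mathbb EM_s\le2z$ for $s\le2n$. Integrating over $y$,
$$\mathbb E\int_0^{x^*}\rho(y)\,dy\le4\sum_{s\le2n}\mathbb EM_s\le12nz.$$
Hence $\langle\kappa_t\rangle\le(24A+1)z/n$. Now (6) and Lemma 3 give $C^{\mathrm P}\le(1+(24A+3)\theta)C^\circ$. ∎

### 4.2. Constant orders can beat every PIL policy

Our first example uses demand with spikes. Let $\alpha=h/(h+p)=1/(n\theta)$, and let $B_t\in[0,1]$ be i.i.d. Independently in each period, demand is a *spike* of size $H\ge1$ with probability $\lambda\le\alpha$, and equals $B_t$ otherwise. Define
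$$L_t'=(B_t-I_t)^+,\qquad\Omega_t=\max_{0\le k\le\tau}\big(B[t+1,t+k]-q[t+1,t+k]\big).$$

**Lemma 5.** *A policy with non-negative orders and bounded $\mathbb EI_t$ has cost-rate $c_0+h\Phi$, where $c_0\le hH$ does not depend on the policy and*
$$\Phi=\Big(1-\frac\lambda\alpha\Big)\langle I_t\rangle+\frac\lambda\alpha\langle(I_t-H)^+\rangle+\frac{1-\lambda}\alpha\langle L_t'\rangle\ \ge\ \Big(1-\frac\lambda\alpha\Big)\langle I_t\rangle+\frac\lambda\alpha(1-\lambda)^n\langle\Omega_t\rangle.$$

*Proof.* The cost in period $t$ is $hI_t+pD_t-(h+p)\min(I_t,D_t)$. Taking expectations gives the identity, with $c_0=p\lambda H-h(1-\lambda)\mathbb EB_t$.

Suppose period $t$ has a spike and the next $\tau$ periods have none. Then $L'[t+1,t+\tau]\ge\Omega_t-(I_t-H)^+$. This event has probability $\lambda(1-\lambda)^\tau$ and is independent of $\Omega_t$ and $I_t$. Different such $t$ involve disjoint periods, so
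$$\langle L_t'\rangle\ge\lambda(1-\lambda)^\tau\langle\Omega_t-(I_t-H)^+\rangle.$$
The inequality follows. ∎

For the rest of this section, write $\epsilon_t=1-q_t$.

**Theorem 2.** *Let $0<\gamma<1$ and $0<\theta_0<\theta_1$. There is a $c>0$ such that, whenever $p/(h+p)\ge\gamma$ and $\theta_0\le\theta\le\theta_1$, some three-point demand distribution has*
$$C^{\mathrm P}\ge(1+c)\,C(\mathrm C^1).$$
*In particular, dominance over constant orders fails for every $\tau\ge1$ and all $h,p>0$.*

*Proof.* All constants depend only on $\gamma,\theta_0,\theta_1$. Let demand be $0$, $1$, $H$ with probabilities $\nu$, $\beta$, $\lambda$. Take $\nu=\gamma\alpha/2$ and $\lambda=(1-\vartheta)\alpha$, where $\vartheta\in(0,1/2]$ is chosen below. Then $\beta\ge\gamma/2$ and $\beta^n\ge a_0:=\exp(-3/(\gamma\theta_0))$. Considering the event $B_{t+1}=\dots=B_{t+\tau}=1$ in Lemma 5 shows that $\mathrm P^U$ has
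$$\Phi\ge\vartheta U+\tfrac12a_0^2\,\langle\epsilon[t+1,t+\tau]^+\rangle.\tag{7}$$

Suppose $U\le4$, and let $k=\lceil4/a_0\rceil+1$. Split the $k\tau$ periods $\sigma,\dots,t-n$ into $k$ stretches of length $\tau$. With probability at least $(\gamma a_0/(4\theta_1))^k$, each stretch has one zero demand and unit demands otherwise. On this event, the possibility that the next $\tau$ demands equal $1$ gives
$$U=\mathbb E_{t-n}I_t\ge a_0\big(k+1-\epsilon[\sigma,t]\big)^+.$$
Since $\epsilon_t\le1$, this forces $\epsilon[\sigma,t-1]\ge1$. That interval consists of $k+1$ stretches of length $\tau$. The last term of (7) is therefore at least some $c_1>0$ that does not depend on $\vartheta$ or $H$. With $\vartheta=\min(1/2,c_1/4)$, every PIL policy has $\Phi\ge4\vartheta$.

Under $\mathrm C^1$ we have $L_t'=0$ for $t\ge\tau$. For $H\ge3$, the stationary end inventory $J$ has a finite mean, and its distribution depends only on $H$ and on $\nu/\lambda\le1$. As $H\to\infty$, $J$ decreases to the number of zeros since the last spike, which has mean $\nu/\lambda$. By dominated convergence we can fix $H$ so that
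$$\Phi=\vartheta(1+\mathbb EJ)+(1-\vartheta)\mathbb E(1+J-H)^+\le3\vartheta.$$
Thus $C^{\mathrm P}-C(\mathrm C^1)\ge h\vartheta$, while $C(\mathrm C^1)\le h(H+2)$. ∎

### 4.3. The rate is sharp

In the next example, a rare zero demand leaves one spare unit, which is almost always sold within a lead time. The small chance that it survives makes the PIL policy cut its orders repeatedly, and these cuts lose sales.

**Theorem 3.** *Let $0<\gamma<1$. There are $c,\theta_0>0$ such that, whenever $p/(h+p)\ge\gamma$ and $\theta\le\theta_0$, some demand distribution on $\{0,1,2\}$ has*
$$C^{\mathrm P}\ge\big(1+c\,\theta\ln(1/\theta)\big)\,C(\mathrm C^1).$$

*Proof.* Take $h=1$, $P=1+p=n\theta$ and $\eta=\gamma^2/1000$. Asymptotic notation refers to $\theta\to0$ and is uniform in $\tau$, $p$ and $U$. Let $\Lambda e^\Lambda=\tau/(\eta P)$, and put
$$\lambda=\Lambda/\tau,\qquad\varrho=\eta^3P\lambda,\qquad\nu=\varrho\lambda,\qquad\beta=1-\lambda-\nu,\qquad a=\beta^\tau.$$
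Demand is $0$, $1$, $2$ with probabilities $\nu$, $\beta$, $\lambda$. Since $\Lambda\sim\ln(1/\theta)$, the quantities $P\lambda$, $\tau\lambda^2$ and $n\nu$ tend to zero. Consequently
$$a\sim\eta P\lambda,\qquad a\varrho\sim\eta P\nu,\qquad\varrho/a\sim\eta^2,\qquad\varrho^2=\eta^3P\nu.$$

Under $\mathrm C^1$, the end inventory is a birth and death chain, and
$$C(\mathrm C^1)=\frac{\varrho}{1-\varrho}+p(\lambda-\nu)\le2P\lambda.$$
Fix a PIL policy. Put $V=U-1$, $Y_t=I_t-1$, $d=\langle\epsilon_t\rangle$, $s=\langle Y_t^-\rangle$ and $\xi=s/\nu$. By (4),
$$G:=C(\mathrm P^U)-C(\mathrm C^1)=V+Pd-\frac{\varrho}{1-\varrho}.$$
We show that $G\ge\gamma\eta P\nu/10$. This suffices, because then $G/C(\mathrm C^1)\ge\gamma\eta^4P\lambda/20$ and $P\lambda\ge\theta\Lambda$. We may assume $G\le P\nu$.

*Step 1: sales.* The sales rate satisfies $1-d\le\beta(1-s)+\lambda(1+V)$, so $d\ge\nu+\beta s-\lambda V$. Hence $G\ge(1-P\lambda)(V-\varrho)-2\varrho^2$. Using $G\le P\nu$, we obtain
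$$V\le(1+o(1))\varrho,\qquad d\ge\beta s-o(\nu).\tag{8}$$

*Step 2: stock.* If $D_\sigma=0$ and $D_{\sigma+1}=\dots=D_{t-1}=1$, then
$$Y_t\ge1-\epsilon[\sigma,t].\tag{9}$$
For $t-\sigma\le\tau$, this event is independent of the orders in (9). To handle older zeros, let $0\le k\le\tau/2$ and $\sigma=t-n-k$, and define
$$E_k=\{D_\sigma=0,\ D_{\sigma+1}=\dots=D_{\sigma+k}=1\},\qquad F=\{D_{t-\tau}=\dots=D_{t-1}=1\}.$$
Let $K=\sum_k\langle Y_t^+\mathbf 1_{E_k\cap F}\rangle$. The events in (9) are disjoint for different $\sigma$, so
$$V+s=\langle Y_t^+\rangle\ge\sum_{i=1}^\tau\nu\beta^{i-1}\big(1-(i+1)d\big)+K\ge\varrho-a\varrho-\varrho^2-\zeta d+K,$$
where $\zeta=\nu\sum_{i=1}^\tau(i+1)\beta^{i-1}\le2\eta^3P$. With (8) and $P-1\ge\gamma P$, this gives
$$G\ge K-a\varrho-3\varrho^2+(P-\zeta)d-s\ge K-a\varrho-3\varrho^2+\tfrac12\gamma Ps-o(P\nu).\tag{10}$$
Since $K\ge0$ and $G\le P\nu$, (10) gives first $s=O(\nu)$ and then $d=O(\nu)$. In particular, $nd\le\eta^2$ and $V+s\le2\eta^2a$ for small $\theta$.

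*Step 3: a lower bound on $K$.* Fix $k$. The orders $q_\sigma,\dots,q_{\sigma+\tau}$ are placed before $D_\sigma$ is seen, so
$$\langle\epsilon[\sigma,\sigma+\tau]\mathbf 1_{E_k}\rangle=\nu\beta^knd\le\eta^2\nu\beta^k.$$

To bound the later order cuts, let $W$ be the value that $J_{\sigma+\tau}$ would take if $D_\sigma,\dots,D_{\sigma+\tau}$ all equalled $1$. It is determined before $D_\sigma$, and $aW\le\mathbb E_{\sigma-1}Y_{\sigma+\tau}^+$. Thus $\langle W\rangle\le2\eta^2$.

Let $F'$ be the event that $D_{t-\tau},\dots,D_{t-1}$ contain no zero and that at least one of $D_{t-\tau},\dots,D_{\sigma+\tau}$ equals $2$. It is independent of all demands up to $t-n$, and
$$\mathbb P(F')\ge1-\tau\nu-e^{-\Lambda/2}\ge\tfrac12.$$
On $E_k\cap F'$, every suffix of $D_\sigma,\dots,D_{\sigma+\tau}$ sums to at least its length, so $J_{\sigma+\tau}\le W$. Moreover, $\epsilon_i=J_{i-1}-Y_i$, and $J_i\le Y_i^+$ whenever $D_i\ge1$. Summing over $i$ gives
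$$\epsilon[\sigma+n,t]\le W+\sum_{i=\sigma+n}^tY_i^-\qquad\text{on }E_k\cap F'.$$
On this event, $\sigma$ is the last zero before each $i$ in the sum. Each $i$ has only one such $\sigma$, so the sum, restricted to the event, has average at most $s$. Dividing by $\mathbb P(F')$ gives
$$\langle\epsilon[\sigma+n,t]\mathbf 1_{E_k}\rangle\le2\eta^2\nu\beta^k+2s.$$

The event $F$ has probability $a$ and is also independent of the demands up to $t-n$. Hence (9) yields
$$K\ge a\nu\sum_{k\le\tau/2}\big(\beta^k(1-3\eta^2)-2\xi\big)^+\ge a\varrho\big(1-4\eta^2-3\sqrt\xi\big).\tag{11}$$
The last step uses $(x-y)^+\ge x-\sqrt{xy}$, together with $\sum_{k\le\tau/2}\beta^k\sim1/\lambda$ and $\sum_k\beta^{k/2}\le2/\lambda$.

*Step 4: shortages.* The events $E_k$ are disjoint, are known at time $t-n$, and have total probability at most $\varrho$. Since $\mathbb E_{t-n}Y_t^-=\mathbb E_{t-n}Y_t^+-V$, we have $s\ge K-V^+\varrho$. By (11),
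$$\xi\ge\frac{a\varrho}{\nu}\big(1-6\eta^2-3\sqrt\xi\big).$$
As $a\varrho/\nu\ge0.9\eta$, this gives $\xi\ge\eta/2$ when $\xi\le0.01$. The same bound is trivial when $\xi>0.01$. Finally, (10) and (11) give
$$G\ge P\nu\big(\tfrac12\gamma\xi-6\eta\sqrt\xi-11\eta^3-o(1)\big)\ge P\nu\big(0.22\gamma\xi-o(1)\big)\ge\frac{\gamma\eta P\nu}{10}.\qquad∎$$

## 5. Penalty cost asymptotics

Theorem 1 says nothing when the penalty is large relative to the lead time. We first prove a bound for all parameters, and then show that the worst-case gap stays positive as $p\to\infty$.

### 5.1. Comparison with optimal policies at other penalties

In this subsection $h=1$, and $c(y)$ denotes $C^\circ$ when the penalty is $y$. The key fact is that an optimal policy never projects a holding cost above its total cost-rate. The appendix proves it in the following form.

**Lemma 6.** *The function $c$ is concave. For all $y,\varepsilon>0$, some signed policy has cost-rate at most $c(y)+\varepsilon$ under penalty $y$ and satisfies $\mathbb E_{t-n}J_t\le c(y)+\varepsilon$ almost surely for every $t$.*

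We also need a bound that inflates only the holding cost.

**Lemma 7.** *With $\chi=(3p+11)/7$, we have $C^{\mathrm P}\le\chi\,c(p/\chi)$.*

*Proof.* The quantity $\chi c(p/\chi)$ is the optimal signed cost-rate with holding cost $\chi$ and penalty $p$. It is non-decreasing in $\chi$, so it suffices to prove the bound with any smaller factor in place of $\chi$.

Fix $r\ge0$, and let $z_k=\mathbb EM_k-\mathbb EM_{k-1}$. By time reversal, $z_k=\mathbb E(\min_{1\le i\le k}S_i)^+$, which is non-increasing in $k$. Let $M_k(t)=\max_{0\le i\le k}X[t-i+1,t]$, with $X_t=0$ for $t<0$.

For a fixed $k\ge1$, use the correction $\kappa_t=M_k(t)-M_{k-1}(t)$. Then $X_t-\kappa_t\le M_{k-1}(t)-M_{k-1}(t-1)$, so $X[j,t]-\kappa[j,t]\le M_{k-1}(t)$. By (5),
$$I_{t+n}\le r+M_{\tau+k-1}(t+\tau).$$
The variable $M_\tau(t+\tau)$ is independent of the demands up to $t$. For $U=r+\mathbb EM_\tau$, therefore,
$$\langle(u_t-U)^+\rangle\le\mathbb EM_{\tau+k-1}-\mathbb EM_\tau\le(k-1)z_n.$$
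Writing $z=\mathbb EM_n=z_1+\dots+z_n$, we obtain from (6)
$$C^{\mathrm P}\le z+(d-z_n)+pd+p(\mu-r),\qquad d=\min_k\big(z_k+(k-1)z_n\big).\tag{12}$$

Using $d\le z_1$ in (12) gives $C^{\mathrm P}\le n\,\mathbb E(r-D)^++p\,\mathbb E(D-r)^+$ for every $r\ge0$. The minimum of this newsvendor cost is at most $n\,c(p/n)$, because $I_t$ is independent of $D_t$. Thus the factor $n$ works.

Next, average the terms that define $d$.

- For $n=2$, weights $(2/3,1/3)$ give $d\le2z/3$, and weights $(1/3,2/3)$ give $d-z_n\le z/3$.
- For $n\ge3$, equal weights on $k=1,2,3$ give $d-z_n\le z/3$.
- For $n=3$, equal weights on $k=1,2$ give $d\le z/2$.
- For $n\ge4$, weights $(3/7,3/7,1/7)$ give $d\le3z/7$.

By (12) and Lemma 3, the factors $\frac43+\frac23p$, $\frac43+\frac12p$ and $\frac43+\frac37p$ work for $n=2$, $n=3$ and $n\ge4$ respectively. In each case, the smaller of this factor and $n$ is at most $(3p+11)/7$. ∎

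**Theorem 4.** *Let $h=1$ and $x=(3p+4)/(3p+11)$. For every lead time and demand distribution,*
$$C^{\mathrm P}\le\frac{C^*}{1-x\,e^{-xp/(1+p)}}\le\frac53\,C^*.$$
*The first factor tends to $e/(e-1)$ as $p\to\infty$.*

*Proof.* Take the policy of Lemma 6, and let $\ell$ be the limit inferior of its average expected lost sales. Evaluating it at a penalty $y'<y$ gives $c(y')\le c(y)+\varepsilon-(y-y')\ell$. Its projected inventory satisfies
$$u_t=\mu+\mathbb E_{t-n}[J_t-L_t]\le U:=\mu+c(y)+\varepsilon.$$
Cumulative orders are at least cumulative sales, so Lemma 2 gives $w(U)\ge\mu-\ell$. Substitute this in (4), let $\varepsilon\to0$, and then let $y'\uparrow y$. At every point where $c$ is differentiable,
$$C^{\mathrm P}\le c(y)+(1+p)\,c'(y).$$
Since $c$ is concave, it is locally Lipschitz. Hence $(C^{\mathrm P}-c(y))e^{y/(1+p)}$ is non-increasing in $y$. Compare $y=p/\chi$ with $y=p$. By Lemma 7 and $1-1/\chi=x$,
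$$C^{\mathrm P}-c(p)\le x\,e^{-xp/(1+p)}\,C^{\mathrm P}.$$
As $c(p)\le C^*$, this proves the first inequality.

For the second, note that $p/(1+p)=(11x-4)/(8x-1)$. We need
$$\psi(x):=\frac{x(11x-4)}{8x-1}-\ln x\ \ge\ \ln\frac52\qquad\text{on }[4/11,1).$$
Here $\psi'(x)=(88x^3-86x^2+20x-1)/(x(8x-1)^2)$. The cubic has one root in each of $(0,0.15)$, $(0.15,4/11)$ and $(0.65,0.66)$, so $\psi$ is minimized in the last interval. There $|\psi'|<0.02$, and $\psi(0.65)>0.918$. Thus $\psi>0.917>\ln(5/2)$. ∎

### 5.2. Asymptotic optimality as $p\to\infty$ is not uniform

When the penalty is large, a good PIL policy reorders almost exactly each demand. Its pipeline is then irregular, which is costly after a spike has emptied the stock.

**Theorem 5.** *There are absolute constants $c,\theta_1>0$ such that $\Gamma\ge c$ whenever $\theta\ge\theta_1$.*

*Proof.* Use the demand of Lemma 5 with $\lambda=\alpha$ and $H=2W+1$, where $W=2000$. Let $B_t=1-Y_t$, where $Y_t$ equals $1/2$ or $1$ with probability $1/(4n)$ each, and is zero otherwise. Let $r=\mathbb EB_t$, let $Y'$ be an independent copy of $Y$, and define
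$$b_0=\mathbb E\max_{0\le k\le\tau}\big(k\,\mathbb EY_1-Y[1,k]\big),\qquad b_1=\mathbb E\max_{0\le k\le\tau}\big(Y'[1,k]-Y[1,k]\big).$$

*The difference $b_1-b_0$.* Jensen's inequality, conditionally on $Y$, gives $b_0\le b_1\le3/8$. For each $j\le\tau$, with probability at least $1/(8n)$ the only non-zero entry of $Y_1,\dots,Y_\tau$ is $Y_j=1/2$. The conditional gap in Jensen's inequality is then
$$\mathbb E\big(Y'[j,\tau]-\tfrac12\big)^+\ge\frac{3(\tau-j+1)}{32n}.$$
Summing over $j$ gives $b_1-b_0\ge3\tau/(512n)>1/400$.

*A smoother policy.* Keep the inventory position after ordering at $n+x_t$, where $x_0=0$ and
$$x_{t+1}=\min\big\{W,\ (x_t+r-\min(I_t,D_t))^+\big\}.$$
Let $o_t\le r$ be the amount cut off at $W$. Then $q_{t+n}\ge r-o_t\ge0$. Sales in period $t$ are at least $B_t-L_t'$, so
$$x_{t+1}^2+2Wo_t\le(x_t+r-B_t)^2+2(W+1)L_t'.$$
Since $\operatorname{Var}B_t\le1/n$, averaging gives $\langle o_t\rangle\le1/(2Wn)+2\langle L_t'\rangle$.

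If the preceding $\tau$ periods had no spike, then $I_t\ge1$ and $L_t'=0$. Charge every other $L_t'$ to the last preceding spike. A spike in period $t$ is charged at most $\Omega_t$, which is independent of that spike. Hence $\langle L_t'\rangle\le\lambda(b_0+\tau\langle o_t\rangle)$. As $n\lambda=1/\theta$,
$$\langle L_t'\rangle/\lambda\le b_0+\frac1{2W}+O(1/\theta).$$
Furthermore,
$$I_{t+\tau}\le1+W+Y[t,t+\tau-1]+L'[t,t+\tau-1],$$
and $\mathbb E(Y[1,\tau]-W)^+\le\mathbb E\,Y[1,\tau]^2/(4W)\le1/(2W)$. Therefore $\langle(I_t-H)^+\rangle\le1/(2W)+O(1/\theta)$, and this policy has
$$\Phi\le b_0+1/W+O(1/\theta).$$

*PIL policies.* Consider a PIL policy with $\Phi\le1$. Its cost-rate is at most $h(H+1)$, so $\tau\langle L_t\rangle=O(1/\theta)$. By (3),
$$q[t+1,t+k]\le D[t+1-n,t+k-n]+\mathbb E_{t-n}L[t-\tau,t-1].$$
For $k\le\tau$, the demands on the right precede period $t$. Replacing them by the corresponding $B$'s changes the expected maximum by at most $\tau\lambda H$. Thus
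$$\langle\Omega_t\rangle\ge b_1-\tau\lambda H-\tau\langle L_t\rangle.$$
Lemma 5 gives $\Phi\ge b_1-O(1/\theta)$, and this also holds when $\Phi>1$.

For large $\theta$, we conclude that $C^{\mathrm P}-C^*\ge h/1000$, while $C^*\le h(H+1)$. ∎

### 5.3. The worst-case gap for all parameters

**Theorem 6.** *For all $\tau\ge1$ and $h,p>0$,*
$$\Gamma\le\min\{1200\,\theta\ln(1+1/\theta),\ 2/3\}.$$
*For each $\gamma\in(0,1)$ there is a $c_\gamma>0$ such that, whenever $p/(h+p)\ge\gamma$,*
$$\Gamma\ge c_\gamma\,\theta\ln(1+1/\theta).$$

*Proof.* For $\theta\le1$ we have $\ln(e/\theta)\le2\ln(1+1/\theta)$. For $\theta\ge1$ we have $\ln2\le\theta\ln(1+1/\theta)\le1$. Theorems 1 and 4 therefore give the upper bound. Since $C(\mathrm C^1)\ge C^*$, the lower bound follows from Theorem 3 for small $\theta$, Theorem 5 for large $\theta$, and Theorem 2 in between. ∎

## 6. Conclusion

Up to constants, the worst-case gap of the PIL policy depends on one number: the ratio of the penalty to the cost of holding a unit for a lead time. The gap vanishes uniformly over demand distributions as this ratio tends to zero. Otherwise it stays positive, but never exceeds $2/3$. The guarantee for long lead times holds even though dominance over constant orders fails.

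We do not know the best universal factor, and we do not claim that $5/3$ is tight. Our lower bound is not uniform as $p/h\to0$. It also remains open which demand distributions, beyond the exponential, preserve dominance.

## References

Goldberg DA, Katz-Rogozhnikov DA, Lu Y, Sharma M, Squillante MS (2016) Asymptotic optimality of constant-order policies for lost sales inventory models with large lead times. *Math. Oper. Res.* 41(3):898–913.

Hu M (2026a) A tight $\sqrt2$ guarantee for base stock and a 1.6 guarantee for $(r,Q)$ policies in continuous-review lost-sales inventory systems. arXiv:2610.34576.

Hu M (2026b) An $e/(e-1)$ guarantee for capped base-surge or dual-index policies in periodic-review dual-sourcing. arXiv:2612.43377.

Huh WT, Janakiraman G, Muckstadt JA, Rusmevichientong P (2009) Asymptotic optimality of order-up-to policies in lost sales inventory systems. *Management Sci.* 55(3):404–420.

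Karlin S, Scarf H (1958) Inventory models of the Arrow-Harris-Marschak type with time lag. In *Studies in the Mathematical Theory of Inventory and Production*. Stanford University Press.

Levi R, Janakiraman G, Nagarajan M (2008) A 2-approximation algorithm for stochastic inventory control models with lost sales. *Math. Oper. Res.* 33(2):351–374.

Moradi P, Arts J, Drent M (2025) A uniform bound for projection and constant order policies in the lost-sales inventory system. arXiv:2504.10132.

Tong W, Xu Y (2026) Improved asymptotic approximation guarantees for continuous-review lost-sales and dual-sourcing inventory models. arXiv:2611.24889.

Topkis DM (1998) *Supermodularity and Complementarity*. Princeton University Press.

van Jaarsveld W, Arts J (2024) Projected inventory-level policies for lost sales inventory systems: Asymptotic optimality in two regimes. *Oper. Res.*, doi:10.1287/opre.2021.0032. arXiv:2101.07519.

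Xin L (2026) Preprint on capped base-stock policies, as cited in Tong and Xu (2026).

Xin L, Goldberg DA (2016) Optimality gap of constant-order policies decays exponentially in the lead time for lost sales models. *Oper. Res.* 64(6):1556–1565.

Yuan, Guan, Jiang (2026) Preprint on projected inventory level policies, as cited in Tong and Xu (2026).

Zheng YS, Federgruen A (1991) Finding optimal $(s,S)$ policies is about as simple as evaluating a single policy. *Oper. Res.* 39(4):654–665.

Zipkin P (2008) On the structure of lost-sales inventory models. *Oper. Res.* 56(4):937–944.

## Appendix. Technical proofs

### A.1. Proof of Lemma 2

We have $Z_t=0$ for $t<\tau$. For $t\ge\tau$, (3) gives
$$Z_t=\min\{Z_{t-1}+D_t,\ u_t+\mathbb E_{t-n}Z_{t-1}\}.$$
The right side is monotone in $Z_{t-1}$. Adding to $Z_{t-1}$ a variable known at time $t-n$ adds the same variable to the right side. Let $Z^U$ be cumulative sales under $\mathrm P^U$, for which $u_t=U$.

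By induction on $m$, $Z^U_{t+m-1}-Z^U_{t-1}$ is at least the sales in the first $m$ periods of a PIL system started empty at time $t$. Hence $\mathbb EZ^U_{t-1}$ is superadditive in $t$, and $w(U)=\lim_t\mathbb EZ^U_{t-1}/t$ exists. By (3), it is also the order rate. The average end inventory is $U-w(U)$, which gives (4).

For a signed policy, let $A_t=\sum_{i\le t}(u_i-U)^+$, which is known at time $t-n$. Induction gives $Z_t\le Z_t^U+A_t$. Then (3) yields
$$\mathbb E\big[q[0,N]-A_N\big]\le U+\mathbb EZ^U_{N-1}.$$
Divide by $N$ and let $N\to\infty$. ∎

### A.2. Proof of Lemma 3

Take a signed policy with finite cost-rate. The time averages of $e_t=\mathbb E[J_t+L_t]$ are bounded, so $e[N-n,N]$ is bounded along some sequence of horizons $N$. Also $\mathbb E|q_t|\le e_t+e_{t-1}+\mu$. Along a subsequence, the time averages of $\mathbb Eq_{t-i}$, for $0\le i\le\tau$, therefore converge to a common limit $r$. Average lost sales converge to $\mu-r\ge0$.

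By (2),
$$J_t\ge\max_{0\le k\le n}\big(q[t-k+1,t]-D[t-k+1,t]\big).$$
The orders here are independent of the demands here, and the maximum is convex in the orders. Apply Jensen's inequality over both the orders and $t$. The cost-rate is then at least $h\,\mathbb EM_n+p(\mu-r)$. If $r<0$, replacing it by $0$ lowers this expression. The lemma holds for a minimizer of the expression over $[0,\mu]$. ∎

### A.3. Proof of Lemma 4

Let $T_1,T_2,\dots$ be the times between successive weak descending ladder epochs. They are finite and i.i.d. Put $\xi_i=\min(T_i,n)$, $m=\mathbb E\xi_1$ and $b_i=\mathbb P(T_1>i)$.

Time reversal gives $\mathbb P(N=i)=b_i\,\mathbb P(M_{\tau-i}=0)$, and the second factor is non-decreasing in $i$. By Chebyshev's sum inequality,
$$\mathbb EN\ge\frac{\sum_{i\le\tau}ib_i}{\sum_{i\le\tau}b_i}=\frac{\mathbb E[\xi_1(\xi_1-1)]}{2m}.$$
Since $m\ge1$, we get $\operatorname{Var}\xi_1\le2m\,\mathbb EN$.

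Let $K\le n$ be the first $i$ for which $T_1+\dots+T_i\ge n$ or the walk is at most $-x$ at the $i$th ladder epoch. When finite, $R_x$ is a ladder epoch. Thus $\xi[1,K]$ equals $R_x$ if $R_x<n$, and lies in $[n,2n]$ otherwise. Wald's identity gives $m\,\mathbb EK\le2\rho(x)$.

Splitting the ladder steps into two groups shows that $\mathbb P(K>i+j)\le\mathbb P(K>i)\,\mathbb P(K>j)$. Markov's inequality gives $\mathbb P(K>\lfloor e\,\mathbb EK\rfloor)\le1/e$. Hence
$$\mathbb P(mK>n/2)\le\exp\Big(1-\frac n{2em\,\mathbb EK}\Big)\le\exp\Big(1-\frac n{4e\rho(x)}\Big).$$

If $R_x\ge n$ and $mK\le n/2$, then $\xi[1,K]-mK\ge n/2$. By Wald's second identity and Chebyshev's inequality, this has probability at most
$$\frac{4\,\mathbb EK\operatorname{Var}\xi_1}{n^2}\le\frac{16\rho(x)\,\mathbb EN}{n^2}.\qquad∎$$

### A.4. Proof of Lemma 6

*Step 1: a discounted problem.* Fix a discount factor $\omega<1$. Let $g=g(D_1,\dots,D_n)$ be 1-Lipschitz in each argument. Define
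$$V_N(g)=\inf\ \mathbb E\sum_{t=1}^N\omega^{t-1}(J_t+yL_t).$$
Here $J_0=g$, and $J_t$ and $L_t$ are the positive and negative parts of $J_{t-1}+q_t-D_{n+t}$. The infimum is over signed orders $q_t$ that depend on $D_1,\dots,D_t$. Thus $g$ is a possibly negative starting stock that is revealed gradually.

The last order can center the conditional mean of $J_N-L_N$. Hence
$$0\le V_N-V_{N-1}\le2n\mu(1+y)\omega^{N-1},$$
and $V_N$ converges uniformly to a bounded limit $V$. It has three elementary properties.

(a) Adding a function of $D_1$ to $g$ leaves $V(g)$ unchanged, because $q_1$ can offset it.

(b) $V(g)\le V(g^+)+y\,\mathbb Eg^-$. With the same orders, the lower starting stock adds no holding cost and at most $g^-$ lost sales.

(c) $V(g^+)\le V(0)+(\tau+y)\mathbb Eg^+$. Use orders for starting stock zero, and subtract $g^+$ from $q_n$. The extra stock is held for at most $\tau$ periods, and the subtraction adds at most $g^+$ lost sales.

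*Step 2: an exchange inequality.* Let $f:\mathbb R_+^\tau\to\mathbb R$ be non-increasing and 1-Lipschitz in each argument. We claim that
$$V\big(f(D_2,\dots,D_n)\big)\le V\big(f(D_1,\dots,D_\tau)-D_n\big).\tag{13}$$
Put $g_k=f(D_1,\dots,D_{k-1},D_{k+1},\dots,D_n)-D_k$. By (a), it suffices to prove $V_N(g_k)\le V_N(g_{k+1})$ for $1\le k\le\tau$ and $N\ge n$.

Use the cumulative orders $Q_t=q[1,t]$ as decisions, and let
$$G_t=\max\Big\{g,\ \max_{1\le i\le t}\big(D[n+1,n+i]-Q_i\big)\Big\}.$$
Then $J_t=Q_t-D[n+1,n+t]+G_t$ and $L[1,t]=G_t-g$. The discounted cost is an affine function of $(g,Q)$ plus a non-negative combination of the $G_t$. It is therefore convex, and submodular in $(g,-Q)$.

Fix $D_1,\dots,D_{k-1}$ and $Q_1,\dots,Q_{k-1}$. Let $g_{a,b}$ be the function of $D_{k+2},\dots,D_n$ obtained by giving $f$ the $k$th argument $a$ and subtracting $b$. Let $\Psi(z;a,b)$ be the least expected cost with starting stock $g_{a,b}$ and $Q_k=z$, when $a$ and $b$ are known before $Q_{k+1}$ is chosen. This function is Lipschitz, and it is convex and coercive in $z$.

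Admissible continuations are closed under pointwise minima and maxima, so minimizing over them preserves submodularity (Topkis 1998). Consequently, for $z\ge z'$, the difference $\Psi(z;a,b)-\Psi(z';a,b)$ does not decrease when $g_{a,b}$ increases pointwise.

Let $a$ and $b$ be independent demands. In the problem for $g_{k+1}$, the decision $Q_k$ is made knowing $a$ but not $b$. In the problem for $g_k$, it is made knowing $b$ but not $a$.

Let $z(a)$ be the smallest minimizer of $\mathbb E_b\Psi(z;a,b)$. It is non-decreasing in $a$, because $g_{a,b}$ is non-increasing in $a$. For $a\ge b$, the Lipschitz property gives $g_{a,b}\ge g_{b,a}$. Hence
$$\Psi(z(b);a,b)+\Psi(z(a);b,a)\le\Psi(z(a);a,b)+\Psi(z(b);b,a).$$
This inequality is symmetric in $a$ and $b$, so it always holds. Taking expectations gives
$$\mathbb E\,\Psi(z(b);a,b)\le\mathbb E\,\Psi(z(a);a,b).$$
The left side is attainable for $g_k$, and the right side is optimal for $g_{k+1}$. This holds for every fixed earlier history, which proves (13).

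*Step 3: the policy.* Let $\mathbf x\in\mathbb R^\tau$ list the current inventory and the outstanding orders. Let $f_{\mathbf x}(D_1,\dots,D_\tau)$ be the stock left after the next $\tau$ demands. This function is non-increasing and 1-Lipschitz in each demand.

The optimal discounted cost from the arrival of the next order is $v(\mathbf x)=V(f_{\mathbf x}(D_2,\dots,D_n))$. Passing to the uniform limit in the finite horizon recursion gives
$$v(\mathbf x)=\min_{q\in\mathbb R}\big\{\mathbb E[J+yL]+\omega V(J)\big\}.\tag{14}$$
Here $J$ and $L$ are the positive and negative parts of $f_{\mathbf x}(D_1,\dots,D_\tau)+q-D_n$, and $V(J)$ is the expected value of $v$ at the next state. The objective is continuous and coercive, so its smallest minimizer defines a measurable stationary policy.

By (b), (a) and (13),
$$y\,\mathbb EL+\omega V(J)\ge\omega V(J-L)\ge\omega v(\mathbf x).$$
Thus (14) shows that this policy has $\mathbb EJ\le(1-\omega)v(\mathbf x)$ in every state. Summing (14) along its path shows that its cost-rate is at most $(1-\omega)\sup v$.

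*Step 4: the limit.* Apply (a), (b) and (c) to $g=f_{\mathbf x}(D_2,\dots,D_n)-\mathbb Ef_{\mathbf x}$, for which $\mathbb E|g|\le2\tau\mu$. This gives
$$\sup v\le v(\mathbf 0)+2\tau\mu(\tau+y).$$
Step 3 gives $c(y)\le(1-\omega)\sup v$. The Abelian inequality between discounted and average costs gives $\limsup_{\omega\uparrow1}(1-\omega)v(\mathbf 0)\le c(y)$. Hence both $(1-\omega)v(\mathbf 0)$ and $(1-\omega)\sup v$ converge to $c(y)$.

The first quantity is an infimum of affine functions of $y$, so $c$ is concave. For $\omega$ close to $1$, the second is at most $c(y)+\varepsilon$, and the policy of Step 3 has both required properties. ∎
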